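\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:kl}}
\newtheorem*{coragain}{Corollary~\ref{cor:obl}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PH}{\mathsf{PH}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\QCMA}{\mathsf{QCMA}}
\newcommand{\UQCMA}{\mathsf{UQCMA}}
\newcommand{\QCPH}{\mathsf{QCPH}}
\newcommand{\QCS}{\mathsf{QC\Sigma}}
\newcommand{\QCP}{\mathsf{QC\Pi}}
\newcommand{\QCO}{\mathsf{QCO}_2}
\newcommand{\Bpoly}{\mathsf{BQP}_{/\mathrm{mpoly}}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bit}{\{0,1\}}

\title{Quantum-Classical Karp--Lipton: a short proof by comparing moves}
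\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karp--Lipton theorem says that the polynomial hierarchy collapses if $\NP$ has small circuits. Agarwal, Gharibian, Koppula and Rudolph [MFCS 2024] proved its quantum-classical analogue: if $\QCMA\subseteq\Bpoly$, then $\QCPH=\QCS_2=\QCP_2$. Because a bit-by-bit witness search can ask questions outside the promise, their proof goes through a Valiant--Vazirani theorem for $\QCMA$ and a Bernstein--Vazirani search-to-decision reduction, followed by a collapse theorem for $\QCPH$. We give a short proof that uses none of these. Its only tool is error reduction by repetition. The idea is to ask which value of the next proof bit is \emph{better}. When this question falls outside its promise, the two values are almost equally good, and any answer will do. The proof treats all levels at once and collapses them to oblivious symmetric alternation.
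\end{abstract}

\section{Introduction}\label{sec:intro}

The polynomial hierarchy $\PH$~\cite{Sto76} extends $\NP$ by allowing a constant number of alternately quantified proofs. Karp and Lipton~\cite{KL80} tied it to circuit complexity: if $\NP\subseteq\Ppoly$, then $\PH$ equals its second level. The quantum-classical polynomial hierarchy $\QCPH$ of Gharibian, Santha, Sikora, Sundaram and Yirka~\cite{GSSSY22} keeps the proofs classical and makes the verifier $V$ quantum. Its level $\QCS_k$ requires
\begin{align*}
 \text{on YES inputs:}&\qquad \exists y_1\,\forall y_2\,\exists y_3\cdots\quad \Pr[V(x,y_1,\dots,y_k)=1]\ge 2/3,\\
 \text{on NO inputs:}&\qquad \forall y_1\,\exists y_2\,\forall y_3\cdots\quad \Pr[V(x,y_1,\dots,y_k)=1]\le 1/3.
\end{align*}
The first level is $\QCMA$. The counterpart of $\Ppoly$ is $\Bpoly$, the class of problems with polynomial-size quantum circuits.

The textbook proof of Karp--Lipton does not carry over as it stands. It builds a witness bit by bit, asking a circuit whether the current prefix can be completed. For a quantum verifier, the best completion may be accepted with probability $1/2$. The circuit may then answer anything, and can lead the search away from every good witness. In this paper we avoid the difficulty by asking the circuit a different question.

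\paragraph{Our results.} We obtain two statements from one argument.

\medskip
\noindent\emph{1. A short proof of Karp--Lipton for $\QCPH$.} We reprove the following theorem of Agarwal, Gharibian, Koppula and Rudolph directly from the definitions.

\begin{theorem}[Karp--Lipton for $\QCPH$~\cite{AGKR24}]\label{thm:kl}
If $\QCMA\subseteq\Bpoly$, then $\QCPH=\QCS_2=\QCP_2$.
\end{theorem}

\noindent\emph{2. An oblivious collapse.} In our second-level protocol, the winning proof depends only on the input length and defeats every opposing proof. Write $\QCO$ for the class of problems with such protocols (Definition~\ref{def:obl}). In this form the theorem has a converse.

\begin{corollary}\label{cor:obl}
$\QCMA\subseteq\Bpoly$ if and only if $\QCPH=\QCO$.
\end{corollary}

\paragraph{Related work.} Gharibian et al.~\cite{GSSSY22} derived $\QCS_2=\QCP_2$ from a stronger hypothesis, namely small circuits for $\QCMA$ with an exponentially small promise gap. The proof of Theorem~\ref{thm:kl} in~\cite{AGKR24} has three ingredients. First, a witness is isolated by the version of Valiant--Vazirani~\cite{VV86} due to Aharonov, Ben-Or, Brand\~ao and Sattath~\cite{ABOBS22}. Second, the witness is extracted by running the decision circuit in superposition inside an approximate Bernstein--Vazirani algorithm, following Irani, Natarajan, Nirkhe, Rao and Yuen~\cite{INNRY22}. Third, the resulting equality $\QCS_2=\QCP_2$ is lifted to all levels by a collapse theorem, which was also proved by Falor, Ge and Natarajan~\cite{FGN23}. More recently, Huang~\cite{Hua26} gave Yap-style results: for $i\ge1$, if $\QCP_i\subseteq\QCS_i/\mathrm{mpoly}$, then $\QCPH$ collapses to level $i+2$. That argument tests the advice for self-consistency and also invokes the collapse theorem. As stated, it reaches the third level under our hypothesis.

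Our proof combines ideas with classical precedents. Letting advice strings play a game against each other is the tournament method that Karp and Lipton~\cite{KL80} applied to $\mathsf{PSPACE}$. The classical collapse to symmetric alternation is due to Sengupta (see~\cite{Cai01}), and the oblivious version to Chakaravarthy and Roy~\cite{CR06}. Extending a prefix while tolerating a small loss at each bit is how Goldreich~\cite{Gol10,Gol24} reduces probabilistic search problems to promise-$\mathsf{BPP}$; see also Tell~\cite{Tel24}. Lemma~\ref{lem:circuits} is the usual induction for $\PH\subseteq\Ppoly$, and a version for higher levels of $\QCPH$ appears in~\cite{Hua26}. Lemma~\ref{lem:compare} uses the difference of two games, familiar from combinatorial game theory~\cite{Con76}. Our contribution is to observe that together these ideas make the promise harmless.

\paragraph{Techniques.} View a $\QCS_k$ protocol as a game in which two players write the proofs one bit at a time. At each position we ask: which of the two moves has the higher value, given that the values differ by at least $\delta$? This comparison problem lies in $\QCPH$, so under the hypothesis it has a small circuit with error at most $\delta$. A player who follows this circuit loses at most $\delta$ per move in expectation: inside the promise a wrong move is rare, and outside the promise it costs little. The second-level verifier therefore takes one circuit from each prover and lets the two circuits play the game.

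Compared with~\cite{AGKR24}, a routine induction (Lemma~\ref{lem:circuits}) takes the place of the collapse theorem. Isolation and witness extraction are replaced by the identity~\eqref{eq:diff} and the estimate~\eqref{eq:step}. Circuits are only ever run on classical inputs.

\paragraph{Discussion and open questions.} Classically, collapses to classes inside oblivious symmetric alternation are known; see Hirsch and Volkovich~\cite{HV26}. Which of them have quantum-classical analogues? Our argument also relies on the advice being classical, since Lemma~\ref{lem:circuits} makes it part of a $\QCMA$ instance. Does $\QCPH$ still collapse if $\QCMA$ has small circuits with quantum advice? The results of~\cite{AGKR24} on hierarchies with quantum proofs are independent of Theorem~\ref{thm:kl}, and we do not revisit them.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:kl} proves Theorem~\ref{thm:kl} and then its consequences.

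\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} As in~\cite{AGKR24}, the quantum classes consist of promise problems $L=(L_\yes,L_\no)$. Complementation exchanges the two sets. We write $n=|x|$, and pad pairs $(x,w)$ with $|w|\le\poly(n)$ so that their length is an increasing polynomial in $n$.

Quantum circuits use a fixed finite universal gate set. A circuit $C$ takes a classical input $x$ and fresh ancillas, and outputs one measured bit $C(x)$. A \emph{verifier} is a polynomial-time uniform family of such circuits. A verifier can run a circuit whose description it is given. A description that is malformed, or has the wrong number of inputs, is read as the circuit that always outputs $0$.

\subsection{The quantum-classical hierarchy}

All quantifiers range over finite sets, so they can be written as maxima and minima.

\begin{definition}[$\QCS_k$, $\QCP_k$ and $\QCPH$~\cite{GSSSY22}]\label{def:qcph}
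A promise problem $L$ is in $\QCS_k(c,s)$ if there are a polynomial $p\ge1$ and a verifier $V$ such that
\[
 \max_{y_1}\,\min_{y_2}\,\max_{y_3}\cdots\ \Pr[V(x,y_1,\dots,y_k)=1],\qquad y_1,\dots,y_k\in\bit^{p(n)},
\]
is at least $c(n)$ for $x\in L_\yes$ and at most $s(n)$ for $x\in L_\no$. The class $\QCS_k$ is the union over polynomial-time computable $c,s$ with $c-s\ge1/\poly(n)$. Starting with a minimum defines $\QCP_k$, which consists of the complements of the problems in $\QCS_k$. Finally, $\QCMA=\QCS_1$ and $\QCPH=\bigcup_k\QCS_k=\bigcup_k\QCP_k$.
\end{definition}

We may always take $(c,s)=(2/3,1/3)$: run $V$ polynomially many times on the same proofs and compare the fraction of accepting runs with $(c+s)/2$.

\subsection{Non-uniform and oblivious classes}

\begin{definition}[$\Bpoly$]
A promise problem $L$ is in $\Bpoly$ if there are polynomial-size quantum circuits $C_n$, not necessarily uniform, such that $\Pr[C_n(x)=1]$ is at least $2/3$ for $x\in L_\yes$ and at most $1/3$ for $x\in L_\no$.
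\end{definition}

The definition in~\cite{AGKR24} also gives $C_n$ a classical advice string, which we hardwire. Majority voting reduces the error to $2^{-\poly(n)}$. The next class is needed only for Corollary~\ref{cor:obl}. It is modelled on the class $\mathsf{O}_2^p$ of~\cite{CR06}.

\begin{definition}[$\QCO$]\label{def:obl}
A promise problem $L$ is in $\QCO$ if there are a verifier $W$, a polynomial $q$, strings $a_n,b_n\in\bit^{q(n)}$, and $c,s$ as in Definition~\ref{def:qcph}, such that:
\begin{itemize}
\item Completeness: if $x\in L_\yes$, then $\Pr[W(x,a_n,b)=1]\ge c(n)$ for all $b\in\bit^{q(n)}$.
\item Soundness: if $x\in L_\no$, then $\Pr[W(x,a,b_n)=1]\le s(n)$ for all $a\in\bit^{q(n)}$.
\end{itemize}
\end{definition}

\section{Karp--Lipton for $\QCPH$}\label{sec:kl}

\subsection{Small circuits for every level}

\begin{lemma}\label{lem:circuits}
If $\QCMA\subseteq\Bpoly$, then $\QCPH\subseteq\Bpoly$.
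\end{lemma}

\begin{proof}
We show $\QCS_k\subseteq\Bpoly$ by induction on $k$. The case $k=1$ is the hypothesis. Let $k\ge2$, and let $L\in\QCS_k(2/3,1/3)$ have verifier $V$. Given $(x,y_1)$, deciding whether
\[
 \min_{y_2}\,\max_{y_3}\cdots\ \Pr[V(x,y_1,\dots,y_k)=1]
\]
is at least $2/3$ or at most $1/3$ is a problem in $\QCP_{k-1}$. By induction, and since $\Bpoly$ is closed under complement, it has polynomial-size circuits $C_n$. Hence $\max_{y_1}\Pr[C_n(x,y_1)=1]$ is at least $2/3$ for $x\in L_\yes$ and at most $1/3$ for $x\in L_\no$. Distinguishing these two cases, with both $x$ and the circuit given as input, is a problem in $\QCMA$, so it too has polynomial-size circuits. Hardwiring the description of $C_n$ into them gives circuits for $L$.
\end{proof}

\subsection{Comparing two moves}\label{sec:compare}

Fix $L\in\QCS_k(2/3,1/3)$ with verifier $V$ and proof length $p$. Adding a dummy proof if necessary, assume that $k$ is odd. Regard $y_1\cdots y_k$ as a single string of $m=kp(n)$ bits, written from left to right. The bits of $y_1,y_3,\dots$ belong to player $\exists$ and the others to player $\forall$. On input $x$, the \emph{value} of a prefix $w$ is
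\[
 v_x(w)=\begin{cases}
  \Pr[V(x,w)=1] & \text{if } |w|=m,\\
  \max\{v_x(w0),v_x(w1)\} & \text{if the next bit belongs to }\exists,\\
  \min\{v_x(w0),v_x(w1)\} & \text{if the next bit belongs to }\forall.
 \end{cases}
\]
The empty prefix $\lambda$ has $v_x(\lambda)\ge2/3$ for $x\in L_\yes$ and $v_x(\lambda)\le1/3$ for $x\in L_\no$. Put $\delta=1/(9m)$, and define the \emph{comparison problem} $B$ on pairs $(x,w)$ with $|w|<m$ by
\[
 B_\yes=\{(x,w): v_x(w1)-v_x(w0)\ge\delta\},\qquad
 B_\no=\{(x,w): v_x(w1)-v_x(w0)\le-\delta\}.
\]

\begin{lemma}\label{lem:compare}
$B\in\QCS_{2k}$.
\end{lemma}

\begin{proof}
The players finish the game once from $w1$, and once from $w0$ with their roles exchanged. Formally, let $f_u(y)$ be the probability that $V$ accepts $x$ with proofs $y=y_1\cdots y_k$ after the first $|u|$ bits of $y$ are overwritten by $u$. Then $v_x(u)=\max_{y_1}\min_{y_2}\cdots\max_{y_k}f_u(y)$. Negation exchanges maxima and minima, so
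\begin{equation}\label{eq:diff}
 \frac{1+v_x(w1)-v_x(w0)}{2}
 =\max_{y_1}\min_{y_2}\cdots\max_{y_k}\ \min_{z_1}\max_{z_2}\cdots\min_{z_k}\ \frac{f_{w1}(y)+\bigl(1-f_{w0}(z)\bigr)}{2}.
\end{equation}
The last fraction is the acceptance probability of a verifier that flips a fair coin, and then either runs $V$ on $y$ overwritten by $w1$, or runs $V$ on $z$ overwritten by $w0$ and negates the answer. Thus $B\in\QCS_{2k}\bigl(\frac{1+\delta}2,\frac{1-\delta}2\bigr)$.
\end{proof}

\subsection{The collapse}

\begin{mainagain}
If $\QCMA\subseteq\Bpoly$, then $\QCPH=\QCS_2=\QCP_2$.
\end{mainagain}

\begin{proof}
Let $L\in\QCPH$, with the notation of Section~\ref{sec:compare}. By Lemmas~\ref{lem:circuits} and~\ref{lem:compare} and majority voting, there are polynomial-size circuits $G_n$ that solve $B$ with error at most $\delta$ on pairs $(x,w)$ with $|x|=n$. Let $\overline G_n$ be $G_n$ with its output negated.

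The new verifier $W$ receives $x$ and two proofs, which it reads as circuits $C$ and $D$. The proof length is a polynomial large enough to describe $G_n$ and $\overline G_n$. Starting from $w=\lambda$, it acts as follows.
\begin{enumerate}
\item While $|w|<m$, append to $w$ the bit $C(x,w)$ if the next bit belongs to $\exists$, and the bit $D(x,w)$ if it belongs to $\forall$.
\item Output $V(x,w)$.
\end{enumerate}
Its acceptance probability is the expectation of $v_x(w)$ for the final string $w$.

\medskip
\noindent\emph{YES case.} Let $x\in L_\yes$ and $C=G_n$, and let $D$ be arbitrary. We claim that, given the current prefix $w$, the next bit $b$ satisfies
\begin{equation}\label{eq:step}
 \mathbb E\,[v_x(wb)]\ \ge\ v_x(w)-\delta.
\end{equation}
If $b$ belongs to $\forall$, then $v_x(wb)\ge v_x(w)$ for both values of $b$. If $b$ belongs to $\exists$, then
\[
 v_x(w)-\mathbb E\,[v_x(wb)]\ =\ |v_x(w1)-v_x(w0)|\cdot\Pr[G_n(x,w)\text{ is the move of smaller value}].
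\]
Both factors are at most $1$. The first is less than $\delta$ when $(x,w)$ is outside the promise of $B$, and the second is at most $\delta$ when it is inside. This proves~\eqref{eq:step}. Taking expectations and summing over the $m$ steps gives
\begin{equation}\label{eq:yes}
 \Pr[W(x,G_n,D)=1]\ \ge\ v_x(\lambda)-m\delta\ \ge\ 5/9\qquad\text{for all }D.
\end{equation}

\noindent\emph{NO case.} Let $x\in L_\no$ and $D=\overline G_n$, and let $C$ be arbitrary. A move of $\exists$ never raises the value. A move of $\forall$ raises it in expectation by the same product as above, since $\overline G_n$ picks the larger value exactly when $G_n$ picks the smaller. Hence
\begin{equation}\label{eq:no}
 \Pr[W(x,C,\overline G_n)=1]\ \le\ v_x(\lambda)+m\delta\ \le\ 4/9\qquad\text{for all }C.
\end{equation}

In both cases the winning proof does not depend on the opposing one. So quantifying $C$ first shows $L\in\QCS_2$, and quantifying $D$ first shows $L\in\QCP_2$.
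\end{proof}

\subsection{Consequences}

\paragraph{An oblivious collapse.} A collapse to the symmetric class $\mathsf{QCS}_2^p$, where the winning proof may depend on $x$, is stated in~\cite{AGKR24}. The argument above gives the oblivious form.

\begin{coragain}
$\QCMA\subseteq\Bpoly$ if and only if $\QCPH=\QCO$.
\end{coragain}

\begin{proof}
By definition, $\QCO\subseteq\QCS_2$. If $\QCMA\subseteq\Bpoly$, then~\eqref{eq:yes} and~\eqref{eq:no} show $\QCPH\subseteq\QCO$, with $a_n=G_n$ and $b_n=\overline G_n$. For the converse, hardwiring both $a_n$ and $b_n$ into $W$ and reducing the error shows $\QCO\subseteq\Bpoly$.
\end{proof}

\paragraph{Unique witnesses.} Let $\UQCMA$ be $\QCMA$ with the added requirement that, on YES inputs, all proofs but one are accepted with probability at most $s$. Agarwal et al.\ note that their proof needs only $\UQCMA\subseteq\Bpoly$. This hypothesis is equivalent to that of Theorem~\ref{thm:kl}. Indeed, by~\cite[Corollary~40]{ABOBS22}, every problem in $\QCMA$ has a randomized polynomial-time reduction to a problem in $\UQCMA$ that always maps NO inputs to NO inputs, and maps YES inputs to YES inputs with probability at least $1/\poly(n)$. Composing this reduction with circuits of exponentially small error leaves an inverse-polynomial gap, which repetition amplifies. So Theorem~\ref{thm:kl} and Corollary~\ref{cor:obl} also hold with $\UQCMA$ in place of $\QCMA$. Isolation is used only for this variant.

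\begin{thebibliography}{ABOBS22}

\bibitem[ABOBS22]{ABOBS22}
D.~Aharonov, M.~Ben-Or, F.~G.~S.~L.~Brand\~ao, and O.~Sattath.
The pursuit of uniqueness: Extending Valiant--Vazirani theorem to the probabilistic and quantum settings.
\emph{Quantum} 6:668, 2022.

\bibitem[AGKR24]{AGKR24}
A.~Agarwal, S.~Gharibian, V.~Koppula, and D.~Rudolph.
Quantum polynomial hierarchies: Karp--Lipton, error reduction, and lower bounds.
In \emph{MFCS 2024}, LIPIcs 306, 7:1--7:17. arXiv:2401.01633.

\bibitem[Cai01]{Cai01}
J.-Y.~Cai.
$\mathsf{S}_2^p\subseteq\mathsf{ZPP}^{\NP}$.
In \emph{FOCS 2001}, 620--629.

\bibitem[Con76]{Con76}
J.~H.~Conway.
\emph{On Numbers and Games}. Academic Press, 1976.

\bibitem[CR06]{CR06}
V.~T.~Chakaravarthy and S.~Roy.
Oblivious symmetric alternation.
In \emph{STACS 2006}, 230--241.

\bibitem[FGN23]{FGN23}
C.~Falor, S.~Ge, and A.~Natarajan.
A collapsible polynomial hierarchy for promise problems.
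arXiv:2311.12228, 2023.

\bibitem[Gol10]{Gol10}
O.~Goldreich.
In a world of $\mathsf{P}=\mathsf{BPP}$.
ECCC TR10-135, 2010.

\bibitem[Gol24]{Gol24}
O.~Goldreich.
On defining PPT-search problems.
ECCC TR24-161, 2024.

\bibitem[GSSSY22]{GSSSY22}
S.~Gharibian, M.~Santha, J.~Sikora, A.~Sundaram, and J.~Yirka.
Quantum generalizations of the polynomial hierarchy with applications to QMA(2).
\emph{Computational Complexity} 31(2):13, 2022.

\bibitem[Hua26]{Hua26}
J.~A.~Huang.
Nonuniform QCPH collapse implies QCPH collapse.
arXiv:2610.04423, 2026.

\bibitem[HV26]{HV26}
E.~A.~Hirsch and I.~Volkovich.
The ultimate Karp--Lipton collapse.
arXiv:2611.16096, 2026.

\bibitem[INNRY22]{INNRY22}
S.~Irani, A.~Natarajan, C.~Nirkhe, S.~Rao, and H.~Yuen.
Quantum search-to-decision reductions and the state synthesis problem.
In \emph{CCC 2022}, LIPIcs 234, 5:1--5:19.

\bibitem[KL80]{KL80}
R.~M.~Karp and R.~J.~Lipton.
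Some connections between nonuniform and uniform complexity classes.
In \emph{STOC 1980}, 302--309.

\bibitem[Sto76]{Sto76}
L.~J.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science} 3(1):1--22, 1976.

\bibitem[Tel24]{Tel24}
R.~Tell.
On defining PPT-search problems and PPT-optimization problems.
ECCC TR24-163, 2024.

\bibitem[VV86]{VV86}
L.~G.~Valiant and V.~V.~Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science} 47:85--93, 1986.

\end{thebibliography}

\end{document}
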